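# The Eisenbud–Wigner–Smith formula for N-body scattering

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the time delay of a quantum $N$-body system, defined by sojourn times, exists in $(-\infty,+\infty]$ and equals the Eisenbud–Wigner delay. This holds for every $N$, all smooth short-range potentials and all channels, including breakup, with no assumption on the scattering operator or on the subsystems. The sojourn regions are dilates of a convex body that can be taken arbitrarily close to a ball. The value $+\infty$ can occur. For exact balls we reduce the formula to one propagation estimate. We prove that estimate, and finiteness of the delay, for three-body systems without zero-energy pair resonances or eigenvalues.

## 1. Introduction

### 1.1 Previous results

Eisenbud, Wigner [Wi] and Smith [Sm] predicted that the excess time a scattering state spends in a large region is the expectation of $-iS(\lambda)^*S'(\lambda)$. For two bodies this is a theorem [JSM, AC, Wa], also for non-spherical regions [GT].

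Richard and Tiedra de Aldecoa [RT1] found the general relation between localisation operators and time operators, and proposed the delay formula for abstract scattering systems. They proved it in [RT2, Theorem 4.3] under two hypotheses on the dynamics: the outgoing state $S\varphi$ lies in the domain of the squared position operator, and the evolution approaches its asymptotes at an integrable rate. They name the $N$-body problem as a possible application, cite [Sm, OB, BO, Ma] as earlier attempts, and note that the mapping properties of $S$ have to be verified.

For general $N$ and all channels, the best regularity result I know for $S(\lambda)$ is Skibsted's strong continuity theorem [Sk2]. It gives no control of an energy derivative. I know of no previous unconditional time-delay theorem in this generality.

### 1.2 Setting

Let $X$ be an $n$-dimensional Euclidean space. Let $(X_a)$ be a finite family of distinct subspaces, closed under intersection and containing $X_0=X$ and $X_{\max}=\{0\}$. Write $X^a=X_a^\perp$ and $x=x_a+x^a$. Put $a\le b$ if $X^a\subset X^b$, and $X_{a\vee b}=X_a\cap X_b$. We study
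$$H=\tfrac12p^2+V,\qquad V=\sum_{a\neq0}V_a(x^a),\qquad |\nabla^jV_a(y)|\le C_j\langle y\rangle^{-\mu-j}\quad(j\ge0),$$
with real $V_a$ and $\mu>1$. This includes $N$ particles in $\mathbb R^d$ with arbitrary masses, after removal of the centre of mass. Set
$$H^a=\tfrac12(p^a)^2+\sum_{b\le a}V_b,\qquad I_a=\sum_{b\not\le a}V_b .$$

A *channel* is a triple $\alpha=(a,\lambda_\alpha,u_\alpha)$ with $a\ne\max$. Here $u_\alpha$ runs through a real orthonormal basis of eigenfunctions of $H^a$, with eigenvalues $\lambda_\alpha$. In the velocity representation,
$$\mathcal H_0=\bigoplus_\alpha L^2(X_a,dv),\qquad H_0=\bigoplus_\alpha\big(\lambda_\alpha+\tfrac12|v|^2\big).$$
The wave operators $W_\pm:\mathcal H_0\to\mathcal H_c(H)$ are unitary [SS, Gr], and $S=W_+^*W_-$.

Let $\mathcal T$ be the closed countable set of thresholds and eigenvalues of $H$. We use the dense subspace of $\mathcal H_c(H)$
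$$\mathcal D=\big\{\psi:\ \psi=\eta(H)\psi\text{ for some }\eta\in C_c^\infty(\mathbb R\setminus\mathcal T),\ \ \langle x\rangle^s\psi\in L^2\text{ for some }s>1\big\}.$$
For normalised $\psi\in\mathcal D$ put $\psi_t=e^{-itH}\psi$, $\langle A\rangle_t=\langle\psi_t,A\psi_t\rangle$ and $\varphi_\pm=W_\pm^*\psi$. Then $\varphi_+=S\varphi_-$. All components of $\varphi_\pm$ are supported in one annulus $0<c\le|v|\le C$. We write $\operatorname{Re}A=(A+A^*)/2$.

**Sojourn times.** Let $m$ be a norm on $X$. Let $f\in C_c^\infty([0,\infty))$ be nonincreasing and equal to $1$ near $0$, and put $c_f=\int_0^\infty f$. Following Smith, we subtract the incoming and outgoing times of free flight:
$$\tau_r(\psi)=\int_{\mathbb R}\big\langle f(m(x)/r)\big\rangle_t\,dt-r\,c_f\sum_\pm\big\langle\varphi_\pm,m(v)^{-1}\varphi_\pm\big\rangle .$$

We use either $m=|\cdot|$ or the norms $m_\varepsilon$ of Section 3, for any small $\varepsilon>0$. The latter depend only on $\varepsilon$ and the subspaces $X_a$, and satisfy:

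- $|x|\le m_\varepsilon(x)\le(1+C\varepsilon^2)|x|$, and $\nabla m_\varepsilon(v)\in X_a$ for $v\in X_a\setminus\{0\}$.
- On $X_a$, $m_\varepsilon(v)$ is a constant multiple of $|v|$ wherever $|v^b|\ge C\varepsilon|v|$ for all $b\not\le a$.

So the unit ball of $m_\varepsilon$ is a round ball, slightly flattened where it meets the collision planes.

**The time operator.** Along the vector field $\nabla m/m$ on $X_a\setminus\{0\}$, the energy $\lambda=\lambda_\alpha+|v|^2/2$ increases at unit rate. Use $\lambda$ as a coordinate, label each flow line by its point on the unit sphere $\mathbb S_a$, and multiply by the square root of the Jacobian. This embeds $\mathcal H_0$ isometrically in $L^2(\mathbb R_\lambda;\bigoplus_\alpha L^2(\mathbb S_a))$. There $H_0$ acts as $\lambda$, $S$ acts as a family $S(\lambda)$, and
$$T:=-i\partial_\lambda=\operatorname{Re}\big(m^{-1}\nabla m\cdot(-i\nabla_v)\big).$$
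This is $-T_f$ in the notation of [RT1]. Wherever $m$ is proportional to $|v|$, in particular in every two-cluster channel, it is the usual arrival-time operator.

Let $\mathsf t(\varphi)\in[-\infty,\infty]$ be the mean of the spectral measure of $T$ in $\varphi$. It is defined when its positive or its negative part is finite. If $S(\lambda)$ is differentiable and $\varphi,S\varphi\in D(T)$, then
$$\mathsf t(S\varphi)-\mathsf t(\varphi)=\int\big\langle\varphi(\lambda),-iS(\lambda)^*S'(\lambda)\varphi(\lambda)\big\rangle\,d\lambda .$$
The left side is thus the Eisenbud–Wigner delay, written without assuming differentiability.

### 1.3 Results

**Theorem 1.** *Let $\mu>1$ and $m=m_\varepsilon$. For every normalised $\psi\in\mathcal D$, the means $\mathsf t(\varphi_+)\in(-\infty,+\infty]$ and $\mathsf t(\varphi_-)\in[-\infty,+\infty)$ exist, and*
$$\boxed{\ \lim_{r\to\infty}\tau_r(\psi)=\mathsf t(S\varphi_-)-\mathsf t(\varphi_-).\ }$$

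The statement $\mathsf t(\varphi_+)>-\infty$ is an $N$-body form of Wigner's causality bound.

Call the system *three-body* if $X_a\cap X_b=\{0\}$ for distinct $a,b\notin\{0,\max\}$. We call these indices *pairs*.

**Theorem 2 (round balls).** *Let $\mu>2$ and $m=|\cdot|$.*

*(a) For any $N$, the conclusions of Theorem 1 hold for each normalised $\psi\in\mathcal D$ such that*
$$\sum_b\int_{|t|\ge1}\Big\langle\frac{|x^b|^2}{(|t|+|x^b|^2)^2}\Big\rangle_t\,dt<\infty. \tag{1}$$

*(b) Suppose the system is three-body and that, for each pair $a$, $\dim X^a\ge3$ and zero is neither an eigenvalue nor a resonance of $H^a$. Then (1) holds for every $\psi\in\mathcal D$, and the delay is finite.*

**Proposition 3.** *(a) Let $u_\alpha$ be a Schwartz function. This is automatic for the free channel, and when $\lambda_\alpha$ is not a threshold of $H^a$ [FH]. Let $\varphi\in C_c^\infty(X_a\setminus\bigcup_{b\not\le a}X_b)$ be a state in channel $\alpha$ whose energy support avoids $\mathcal T$. Then $W_\pm\varphi\in\mathcal D$.*

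*(b) For each $\mu\in(1,2)$ there are a three-body system and a $\psi\in\mathcal D$ for which the limit in Theorem 1 is $+\infty$.*

Part (a) shows that the theorems apply to the usual incoming wave packets.

I do not prove (1) for general $N\ge4$. Asymptotic completeness gives only that its integrand is $o(1/|t|)$. Singular potentials and discontinuous cutoffs $f$ are not treated.

**Method.** If $M$ is convex and flat across the collision planes, then $\Psi=t^2\frac d{dt}M(x/t)$ increases along the motion, up to an integrable error. Convex functions of this kind are due to Graf [Gr], Dereziński [De] and Yafaev [Ya]. Taking functions of a propagation observable goes back to Sigal and Soffer; see [Sk1, HSS].

The new step is to average Graf's function over all small scales. The higher commutators with $\Psi$ are then dominated by the first one. This makes unbounded functions of $\Psi$ almost monotone, which gives convergence of first moments. No rate of convergence for the wave operators is needed.

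## 2. Standard estimates and incoming states

Let $\Sigma^s=H^s(X)\cap D(\langle x\rangle^s)$. Besides asymptotic completeness, Theorem 1 uses two known facts.

*Weighted bounds* [RS, DG]. For $0\le s\le2$, $\eta(H)$ preserves $D(\langle x\rangle^s)$, $e^{-itH}$ is strongly continuous on $\Sigma^s$, and
$$\|\langle x\rangle^se^{-itH}u\|\lesssim\|\langle x\rangle^su\|+\langle t\rangle^s\|u\|_{H^s}. \tag{2}$$

*Minimal velocity* ([Sk1]; see also [HSS, Theorem 1.2]). For $\eta\in C_c^\infty(\mathbb R\setminus\mathcal T)$ there is $c_0>0$ such that
$$\|1_{|x|\le c_0|t|}\,e^{-itH}\eta(H)\langle x\rangle^{-s}\|=O(|t|^{-s'})\qquad(0\le s'<s).$$
Hence for $\psi\in\mathcal D$ and some $\delta>0$,
$$\|1_{|x|\le c_0|t|}\psi_t\|=O(|t|^{-1-\delta}). \tag{3}$$

Complex conjugation preserves $\mathcal D$, exchanges past and future, and reverses the sign of $T$, because $m$ is even. It therefore suffices throughout to treat positive times.

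**Proof of Proposition 3(a).** We may assume $\mu\le2$. Put
$$\theta_t(v)=\int_t^\infty I_a(t'v)\,dt',\qquad b_t=e^{i\theta_t}\varphi-\frac{i}{2t}\Delta\varphi,$$
$$\psi^{\rm app}_t=e^{-it\lambda_\alpha}u_\alpha(x^a)\,(it)^{-\dim X_a/2}e^{i|x_a|^2/2t}\,b_t(x_a/t).$$
Applying $i\partial_t-H$ replaces $b_t$ by
$$\big(I_a(tv)-I_a(tv+x^a)\big)e^{i\theta_t}\varphi+\frac{iI_a(x)}{2t}\Delta\varphi+\frac{\Delta((e^{i\theta_t}-1)\varphi)}{2t^2}-\frac{i\Delta^2\varphi}{4t^3}.$$
On $\operatorname{supp}\varphi$, $\theta_t$ and its $v$-derivatives are $O(t^{1-\mu})$. So the error is $O(t^{-1-\mu})$ in $H^2$, and $O(t^{s-1-\mu})$ in $D(\langle x\rangle^s)$. By (2), $\frac d{dt}e^{itH}\psi_t^{\rm app}$ is integrable in $D(\langle x\rangle^s)$ for $1<s<\mu$. The limit of $e^{itH}\psi^{\rm app}_t$ is $W_+\varphi$. ∎

## 3. Geometry

### 3.1 Graf's function

We recall the construction from [Gr, De, DG]. Fix a large $L$ and put $\nu_0=0$. For $a\ne0$ let the $\nu_a$ be independent random variables with smooth densities supported in $[L^{\dim X^a},2L^{\dim X^a}]$. Define
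$$R(z)=\tfrac12\,\mathbb E\max_a\big(|z_a|^2+\nu_a\big).$$
This function is even and convex, and has the following properties.

**(R1)** $R(z)=\frac12|z|^2+\Phi\big((|z^b|^2)_{b\ne0}\big)$. Here $\Phi\ge0$ is smooth and bounded with all its derivatives, and $\partial_b\Phi=0$ where $|z^b|\ge C_0$, for some $C_0>1$.

**(R2)** $(\nabla R)^b=0$ where $|z^b|<1$.

Property (R1) holds because $\Phi(\theta)=\frac12\mathbb E\max_a(\nu_a-\theta_a)$, with $\theta_0=0$, is a convolution.

For (R2), let $|z^b|<1$ and let $a$ attain the maximum, so that $|z^a|^2\le\nu_a$. Suppose $b\not\le a$, and put $k=\dim X^a$. Since $|z^{a\vee b}|^2\le C(|z^a|^2+|z^b|^2)$, for large $L$ we get
$$\nu_{a\vee b}-|z^{a\vee b}|^2\ge L^{k+1}-C(2L^k+1)>\nu_a .$$
This contradicts maximality. So only indices $a\ge b$ contribute, which proves (R2).

### 3.2 Averaging over scales

Define
$$R_\rho(z)=\rho^2R(z/\rho),\qquad \Gamma=6\int_0^1R_\rho\,\rho^5d\rho=\tfrac12|z|^2+\Gamma_0 .$$
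Then $\Gamma$ is positive, even, convex and $C^7$. The functions $\Gamma_0\ge0$, $z\cdot\nabla\Gamma_0$ and $\nabla^j\Gamma_0$ for $j\le7$ are bounded. Put
$$|\xi|_z^2=\xi\cdot\nabla^2\Gamma(z)\xi\lesssim|\xi|^2,\qquad Z=(\nabla^2\Gamma)z-\nabla\Gamma,\qquad w(z)=\sum_b\frac{|z^b|^2}{(1+|z^b|^2)^2}.$$
Write $\partial$ for differentiation along a curve $z(\sigma)$. Call the curve *$i$-admissible* if $|\partial^jz^b|\lesssim|z^b|$ for all $b$ and all $j\le i$.

**Lemma 4.** *Along an $i$-admissible curve, $0\le i\le2$, we have:*

*(a) $|\partial^i(\nabla\Gamma)^b|\lesssim|z^b|\min(1,|z^b|)^6$.*

*(b) $|\xi\cdot(\partial^i\nabla^2\Gamma)\xi'|\lesssim|\xi|_z|\xi'|_z$, and $|\xi\cdot\nabla\Gamma|\lesssim\langle z\rangle|\xi|_z$.*

*(c) $|\partial^i\nabla^j\Gamma|\lesssim w$ for $j=3,4$, and $|\xi\cdot\partial^iZ|\lesssim w^{1/2}|\xi|_z$.*

*Proof.* Differentiating $R_\rho-|z|^2/2$ produces a factor $z^b$, $\partial z^b$ or $\partial^2z^b$ only together with a derivative of $\Phi$ in its $b$-th variable. By (R1) that factor is then $O(\rho)$. Hence
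$$\partial^i\nabla^j\big(R_\rho-\tfrac12|z|^2\big)=O(\rho^{2-j}). \tag{4}$$
The same bounds hold for $z\cdot\nabla R_\rho-2R_\rho$, which has the same form. Its gradient $Z_\rho$ averages to $Z$.

By (R2), $(\nabla R_\rho)^b$ vanishes near $z$ if $\rho>|z^b|$. For $\rho\le|z^b|$, (4) gives $\partial^i(\nabla R_\rho)^b=O(|z^b|)$. Integration in $\rho$ proves (a).

Fix $z$, and let $a(\rho)$ be the join of all $b$ with $|z^b|<\rho$. Near $z$, the field $\nabla R_\rho$ takes values in $X_{a(\rho)}$. So do $Z_\rho$ and all derivatives of these two fields.

Put $d_a=\min(1,\min_{b\not\le a}|z^b|)$. For $\rho<d_a/C_0$, (R1) shows that near $z$ the function $R_\rho$ is $|z_a|^2/2$ plus a convex function of $z^a$. On the other hand, $a(\rho)=a$ and $\rho\le1$ imply $\rho\le d_a$. These two observations give
$$|\xi|_z^2\gtrsim\sum_ad_a^6|\xi_a|^2\gtrsim\int_0^1|\xi_{a(\rho)}|^2\rho^5d\rho. \tag{5}$$
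Now (b) follows from (4), (5) and Cauchy–Schwarz.

Finally, suppose no $|z^b|/\rho$ lies in $[1,C_0]$, and let $a=a(\rho)$. Near $z$, the function $R_\rho-|z_a|^2/2$ is independent of $z^a$ by (R2), and of $z_a$ by (R1). So $\nabla^3R_\rho$ and $Z_\rho$ vanish near $z$. The integral of $\rho^3d\rho$ over the remaining $\rho\le1$ is at most $C\sum_b|z^b|^41_{|z^b|\le C_0}\lesssim w$. With (4) and (5), this gives (c). ∎

Define $m_\varepsilon$ to be the norm with unit ball
$$\{x:\ 2\varepsilon^2\Gamma(x/\varepsilon)\le1\}=\{x:\ |x|^2+2\varepsilon^2\Gamma_0(x/\varepsilon)\le1\}.$$
It is $C^7$ away from $0$. The properties listed in Section 1.2 follow from (R1) and (R2). From now on constants may depend on $\varepsilon$.

### 3.3 The two cases

We prove Theorems 1 and 2(a) together. Decreasing $\mu$ if necessary, we use the following notation for $t\ge1$.

| | Case I (Theorem 1) | Case II (Theorem 2) |
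|---|---|---|
| decay | $1<\mu\le2$ | $2<\mu\le6$ |
| norm $m$ | $m_\varepsilon$ | Euclidean |
| length scale $\ell$ | $t$ | $\sqrt t$ |
| $g'(y)$, with $g(0)=0$ | $y^7/(1+y^6)$ | $y$ |
| convex function $M(z)$ | $g(m(z))$ | $\Gamma(z)$ |
| speed $m_t(z)$ | $m(z)$ | $(2\Gamma(z)/t)^{1/2}$ |

Put $\beta=\nabla M$ and $J=\nabla^2M\ge0$. From now on $\partial=\beta\cdot\nabla$. In both cases $M\in C^7$, and its derivatives of orders $2$ to $7$ are bounded. In Case I we also have $\nabla^jM=O(\langle z\rangle^{2-j})$ for $j\le7$.

**Lemma 5.** *In both cases, $\partial\log m_t$ and $\partial^2\log m_t$ are bounded, and*
$$|\partial^iz^b|\lesssim|z^b|\min(1,|z^b|)^6\quad(i=1,2,3),\qquad \pm\partial^iJ\lesssim J\quad(i=1,2). \tag{6}$$

*Proof.* In Case II, apply Lemma 4(a) successively with $i=0,1,2$, and then apply Lemma 4(b). The claim about $m_t$ follows from $|\nabla\Gamma|^2\lesssim|z|^2\le2\Gamma$.

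In Case I let $z\neq0$ and put $\omega=z/(\varepsilon m(z))$. This point lies on a compact level set of $\Gamma$, on which $\omega\cdot\nabla\Gamma>0$ by convexity. Put
$$e=\frac{\nabla\Gamma(\omega)}{\omega\cdot\nabla\Gamma(\omega)},\qquad \gamma=\frac{g'(m)}m\asymp g''(m)\asymp\min(1,|z|)^6 .$$
Implicit differentiation gives $\varepsilon\beta=\gamma me$ and
$$\varepsilon^2J=g''(m)\,e\otimes e+\frac{\gamma}{\omega\cdot\nabla\Gamma(\omega)}(1-e\otimes\omega)\nabla^2\Gamma(\omega)(1-\omega\otimes e). \tag{7}$$

Suppose the flow is $i$-admissible, with $i\le2$; this is trivial for $i=0$. Then the flow derivatives of orders $1,\dots,i$ of $\log m$, $\log\gamma$ and $\log g''(m)$ are bounded, and the curve $\omega$ is $i$-admissible. Lemma 4(a) gives
$$|\partial^{i+1}z^b|=|\partial^i\beta^b|\lesssim\gamma|z^b||\omega^b|^6\lesssim|z^b|\min(1,|z^b|)^6 .$$
Induction proves the first part of (6) and the claim about $m_t$.

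Lemma 4(b) gives $|\xi\cdot\partial^ie|\lesssim|\xi|_\omega$ for $i\le2$. So (7) yields $|\xi\cdot(\partial^iJ)\xi|\lesssim\gamma|\xi|_\omega^2$. It also yields
$$\xi\cdot J\xi\gtrsim\gamma\big((e\cdot\xi)^2+|\xi-(e\cdot\xi)\omega|_\omega^2\big)\gtrsim\gamma|\xi|_\omega^2. \tag{8}$$
This proves the second part of (6). ∎

## 4. An almost monotone observable

Write $\psi_t(x)=\ell^{-n/2}e^{i|x|^2/2t}\tilde\psi_t(z)$ with $z=x/\ell$, and put $q=-i\nabla_z$. The map $\mathcal U_t:\psi\mapsto\tilde\psi_t$ is unitary, and
$$i\partial_t\tilde\psi_t=K_t\tilde\psi_t,\qquad K_t=\frac{q^2}{2\ell^2}+\Big(\frac1t-\frac{\dot\ell}\ell\Big)\operatorname{Re}(z\cdot q)+V(\ell z).$$
For operators in the variable $z$, $\langle\cdot\rangle_t$ denotes the expectation in $\tilde\psi_t$. Our observable is
$$\Psi=\operatorname{Re}(\beta\cdot q).$$
The group $U_\sigma=e^{i\sigma\Psi}$ is the unitary action of the flow of $\beta$. It is strongly continuous and exponentially bounded on $\Sigma^1$ and $\Sigma^2$.

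Let $Y_t=i[K_t,\Psi]$ and $\operatorname{ad}=i[\Psi,\cdot\,]$. We compute commutators on $C^3_c$, which $U_\sigma$ preserves, and extend them as bounded forms on $\Sigma^1$. For a large constant $C_1$ put
$$E_t=C_1t^{-\mu}\ \ \text{(Case I)},\qquad E_t=C_1\big(t^{-1}w(z)+t^{-\mu/2}\big)\ \ \text{(Case II)},\qquad P_t=Y_t+E_t .$$

**Lemma 6.** *Uniformly in $t\ge1$,*
$$P_t\ge\tfrac12\big(\ell^{-2}q\cdot Jq+E_t\big),\qquad \pm\operatorname{ad}P_t\lesssim P_t,\qquad\pm\operatorname{ad}^2Y_t\lesssim P_t,\qquad|\partial E_t|\lesssim E_t .$$

*Proof.* For $j=0,1,2$, direct calculation gives
$$\operatorname{ad}^jY_t=\ell^{-2}\big(q\cdot A_jq+\operatorname{Re}(Z_j\cdot q)+c_j\big)-\partial^{j+1}[V(\ell z)].$$
Here $A_0=J$ and $c_0=-\Delta^2M/4$. Also $Z_0=0$ in Case I and $Z_0=Z/2$ in Case II. The other coefficients are given by
$$A_{j+1}=\partial A_j-JA_j-A_jJ,\qquad Z_{j+1}=\partial Z_j-JZ_j,\qquad c_{j+1}=\partial c_j+\tfrac12\operatorname{div}(A_j\nabla\Delta M).$$
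Since $J$ is bounded, (6) gives $\pm A_j\lesssim J$. It also gives
$$|\partial^{j+1}[V_b(\ell z^b)]|\lesssim\min(1,|z^b|)^6\langle\ell z^b\rangle^{-\mu}\lesssim\ell^{-\mu},\qquad|\partial w|\lesssim w .$$
In Case I the $c_j$ are bounded, by the bounds on $\nabla^jM$. In Case II, Lemma 4(b,c) gives $|c_j|\lesssim w$ and $|\xi\cdot Z_j|\lesssim w^{1/2}(\xi\cdot J\xi)^{1/2}$. Cauchy–Schwarz finishes the proof. ∎

Define
$$h(s)=\Big(\frac12-\frac{s}{2\sqrt{1+s^2}}\Big)^{3/8},\qquad F(s)=-\int_s^\infty h^2,\qquad F_c(s)=\kappa F\Big(\frac{s-c}\kappa\Big).$$
Thus $F_c$ is a smoothed version of $\min(s-c,0)$.

**Lemma 7.** *Fix $\kappa$ sufficiently large. There is $C$ such that for all $c\in\mathbb R$, $\psi\in\Sigma^1$ and $1\le t_1\le t_2$,*
$$\langle F_c(\Psi)\rangle_{t_2}\ge\langle F_c(\Psi)\rangle_{t_1}-C\int_{t_1}^{t_2}\langle E_t\rangle_t\,dt .$$

*Proof.* **A scalar identity.** The function $h$ is holomorphic and zero-free for $|\operatorname{Im}s|<1$. For $|\operatorname{Im}s|\le1/2$,
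$$\langle s\rangle^{-3/4}\lesssim|h|\lesssim1,\qquad|h^{(j)}|\lesssim\langle s\rangle^{-j}|h|,\qquad|F|\lesssim\langle s\rangle|h|^2 .$$
Define $k$ by
$$F(s')-F(s)=(s'-s)h(s)h(s')\big(1+(s'-s)^2k(s,s')\big). \tag{9}$$
The expression in the large parentheses is symmetric and equals $1$ on the diagonal. So $k$ is holomorphic, also across the diagonal.

Put $\varrho=1+|s|+|s'|$. If $|s-s'|\le\varrho/4$, Taylor's formula gives $k=O(\varrho^{-2})$. Otherwise we use $|F(s')-F(s)|\lesssim\varrho^{7/4}|h(s)h(s')|$, which gives $k=O(\varrho^{-5/4})$.

So $k$ is uniformly square integrable on the planes $\mathbb R^2+iy$ with $|y_1|,|y_2|\le1/2$. By Paley–Wiener and Cauchy–Schwarz, its Fourier transform is integrable against $e^{(|\sigma|+|\sigma'|)/4}$. The analogous one-variable statement holds for $h'$ and for $h(s)/(s-i)$.

Let $h_c(s)=h((s-c)/\kappa)$. Then (9) holds for $F_c$, $h_c$ and a function
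$$k_c(s,s')=\int e^{-i\sigma s+i\sigma's'}d\pi(\sigma,\sigma'),\qquad\int e^{\kappa(|\sigma|+|\sigma'|)/4}\,d|\pi|\lesssim\kappa^{-2},$$
uniformly in $c$. For large $\kappa$, the statement about $h(s)/(s-i)$ shows that $h_c(\Psi):\Sigma^2\to\Sigma^1$ is bounded.

**The operator identity.** For $u\in\Sigma^2$ and $u'=h_c(\Psi)u$, we claim that
$$\langle u,i[K_t,F_c(\Psi)]u\rangle=Y_t(u',u')-\int(\operatorname{ad}^2Y_t)(U_\sigma u',U_{\sigma'}u')\,d\pi. \tag{10}$$
To see this, multiply the rescaled identity (9) by $ie^{-\delta(s^2+s'^2)}$. Take Fourier transforms, and integrate against $K_t(U_\sigma u,U_{\sigma'}u)$. All integrals converge for large $\kappa$. After integration by parts, each factor $i(s'-s)$ becomes $\partial_\sigma+\partial_{\sigma'}$, that is, a commutator $i[\,\cdot\,,\Psi]$. This proves (10) for $e^{-\delta\Psi^2}u$. As $\delta\to0$ these vectors converge to $u$ in $\Sigma^2$, and (10) follows.

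**Positivity.** By Lemma 6 and Gronwall's inequality, $P_t(U_\sigma u',U_\sigma u')\le e^{C|\sigma|}P_t(u',u')$. So for large $\kappa$ the right side of (10) is at least
$$(1-C\kappa^{-2})P_t(u',u')-\|E_t^{1/2}u'\|^2\ge-\|E_t^{1/2}u'\|^2 .$$
The bound $|\partial E_t|\lesssim E_t$ gives $\|[E_t^{1/2},U_\sigma]u\|\lesssim|\sigma|e^{C|\sigma|}\|E_t^{1/2}u\|$. Now $h_c(s)-h_c(0)$ is the integral of $(e^{i\sigma s}-1)/(i\sigma)$ against the Fourier transform of $h_c'$. Hence $\|E_t^{1/2}u'\|\lesssim\|E_t^{1/2}u\|$, uniformly in $c$ and $t$.

Take $u=\tilde\psi_t$ and integrate in $t$. This proves the lemma for $\psi\in\Sigma^2$, and density extends it to $\Sigma^1$. ∎

On $\mathcal H_0$ define the self-adjoint flow generator
$$\Psi_\infty=\bigoplus_\alpha\operatorname{Re}\big(g'(m)\nabla m\cdot(-i\nabla_v)\big).$$

**Lemma 8.** *Let $\theta$ be bounded and continuous. Let $B_t$ be one of*
$$\theta(\Psi),\quad\theta(m_t),\quad\text{or, in Case II,}\quad\Gamma_0,\quad z\cdot\nabla\Gamma_0 .$$
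*Then $\mathcal U_t^*B_t\mathcal U_tW_+\to W_+B_\infty$ strongly. The limits $B_\infty$ are, respectively, $\theta(\Psi_\infty)$, $\theta(m(v))$, a constant in each channel, and $0$. The same convergence holds for products.*

*Proof.* By density it suffices to consider a state $\varphi$ in one channel $\alpha$. Rescale unitarily to the variables $(x^a,v)$, where $v=x_a/t$. Up to a scalar phase, $\mathcal U_tW_+\varphi$ then converges in $L^2$ to $u_\alpha\otimes\varphi$.

In these variables $\Psi$ is the generator of the vector field $(\ell\beta^a,\ \ell t^{-1}\beta_a)$, evaluated at $z=(x^a+tv)/\ell$. Consider the open set of full measure where $v\notin X_b$ for all $b\not\le a$. On this set the field and its divergence converge locally uniformly to those of $(0,g'(m)\nabla m(v))$.

Indeed, $\beta^a=O(|z^a|^7)$ by (6). In Case I we have $z\to v$. In Case II we have $z^a\to0$ and $|z^b|\to\infty$ for $b\not\le a$, so eventually $\Gamma_0$ depends only on $z^a$. The same observations give the pointwise limits of the multiplication operators.

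The limiting flow preserves this open set. Hence the $C^1_c$ functions on it form a core for $1\otimes\Psi_\infty$. Convergence on a core implies strong resolvent convergence, which proves the claim for $\theta(\Psi)$. ∎

From now until the end of Section 5, $\psi\in\mathcal D$ is normalised, and in Case II we assume (1). In both cases the error in Lemma 7 then satisfies
$$\epsilon(t):=C\int_t^\infty\langle E_{t'}\rangle_{t'}\,dt'\to0 .$$
Let $\varsigma_t$ be the spectral measure of $\Psi$ in $\tilde\psi_t$, and $\varsigma_\infty$ that of $\Psi_\infty$ in $\varphi_+$. By Lemma 8, $\varsigma_t\to\varsigma_\infty$ weakly. Write $s_\pm=\max(\pm s,0)$.

**Proposition 9.** *As $t\to\infty$,*
$$\int s_-\,d\varsigma_t\to\int s_-\,d\varsigma_\infty<\infty,\qquad\int s_+\,d\varsigma_t\to\int s_+\,d\varsigma_\infty\in[0,\infty].$$

*Proof.* We have $(c-s)_+\le-2F_c(s)$, and $F_c\uparrow0$ as $c\to-\infty$. By Lemma 7,
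$$\limsup_{c\to-\infty}\ \sup_{t\ge t_1}\int(c-s)_+\,d\varsigma_t\le2\epsilon(t_1).$$
Since $t_1$ is arbitrary, this and weak convergence give the first claim.

The function $F_c$ is continuous and bounded above. Letting $t_2\to\infty$ in Lemma 7 therefore gives
$$\int F_c\,d\varsigma_t\le\int F_c\,d\varsigma_\infty+\epsilon(t).$$
As $c\to+\infty$, $F_c(s)-F_c(0)\to s$, monotonically on each half-line. Hence $\int s\,d\varsigma_t\le\int s\,d\varsigma_\infty+\epsilon(t)$. This is the upper bound needed for the second claim. Fatou's lemma gives the lower bound. ∎

## 5. Proof of Theorems 1 and 2(a)

We speak of the *finite case* or the *infinite case* according to the value of $\int s_+\,d\varsigma_\infty$. For a function $\chi$ on $(0,\infty)$ put
$$\|\chi\|_*=\max_{j\le2}\sup_y|(y\partial_y)^j\chi(y)| .$$
By Lemma 5, $\operatorname{Re}(\chi(m_t)\Psi)$ maps $D(\Psi)$ to $L^2$ with norm $O(\|\chi\|_*)$. By symmetry and interpolation, it is a form on $D(|\Psi|^{1/2})$ with the same bound. The same holds for $\Psi_\infty$. So we may define
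$$\mathcal B_t(\chi)=\big\langle\operatorname{Re}(\chi(m_t)\Psi)\big\rangle_t,\qquad \mathcal B_\infty(\chi)=\big\langle\varphi_+,\operatorname{Re}(\chi(m)\Psi_\infty)\varphi_+\big\rangle,$$
the latter only in the finite case.

**Lemma 10.** *The mean $\mathsf t(\varphi_+)$ exists. In the infinite case it is $+\infty$. In the finite case it equals $\mathcal B_\infty(\chi)$, for any $\chi$ with $\|\chi\|_*<\infty$ and $\chi(m)=1/(mg'(m))$ near an annulus supporting $\varphi_+$.*

*Proof.* The vector fields of $\Psi_\infty$ and $T$ have the same flow lines. On each line these operators are $-i\partial_\sigma$ and $-i\partial_\lambda$. The two representations are related by the unitary change of variable with $d\lambda/d\sigma=mg'(m)$. On an annulus this derivative is bounded above and below and has two bounded derivatives, uniformly over lines and channels.

After a smooth cutoff, this change of variable is bounded on $L^2$ and $H^1$, hence on $H^{1/2}$. Between frequencies $s,s'$ of opposite signs, its Fourier kernel is $O((1+|s|+|s'|)^{-2})$, by two integrations by parts. This part remains Hilbert–Schmidt after multiplication by $|s|^{1/2}$. The inverse change of variable has the same properties.

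Consequently, the negative part of $T$ has finite mean in $\varphi_+$ exactly when that of $\Psi_\infty$ does. The same holds for the positive parts.

In the finite case, mollify $\varphi_+$ along the flow, use $T=\operatorname{Re}(\chi(m)\Psi_\infty)$ near the annulus, and pass to the limit in $H^{1/2}$. ∎

**Lemma 11.** *Let $0\le\chi\in C_c^\infty(0,\infty)$ and $t\ge1$.*

*(a) In the finite case, $|\mathcal B_t(\chi)|\le C\|\chi\|_*$ and $\mathcal B_t(\chi)\to\mathcal B_\infty(\chi)$.*

*(b) In the infinite case, $\mathcal B_t(\chi)\ge-C\|\chi\|_*$. Moreover there is $y_0>0$ such that $\mathcal B_t(\chi)\to+\infty$ whenever $\chi(y_0)>0$.*

*Proof.* (a) The bound follows from Proposition 9. Let $\theta\in C_c(\mathbb R)$ equal $1$ near $0$. Proposition 9 also gives
$$\lim_{j\to\infty}\limsup_{t\to\infty}\|\langle\Psi\rangle^{1/2}(1-\theta(\Psi/j))\tilde\psi_t\|=0 .$$
So we may replace $\tilde\psi_t$ by $\theta(\Psi/j)\tilde\psi_t$. For these vectors convergence follows from Lemma 8.

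(b) Put $a_\pm(s)=((\langle s\rangle\pm s)/2)^{1/2}$, so that $s=a_+^2-a_-^2$. The derivatives $a_\pm'$ are symbols of negative order, so they have integrable Fourier transforms. Hence $\|[a_\pm(\Psi),B]\|\lesssim\|[\Psi,B]\|$ for bounded $B$. The identity $\operatorname{Re}(\chi a^2)=a\chi a+\frac12[a,[a,\chi]]$ now gives
$$\mathcal B_t(\chi)\ge\big\langle a_+(\Psi)\chi(m_t)a_+(\Psi)\big\rangle_t-C\|\chi\|_* . \tag{11}$$
Here we used that $\langle a_-(\Psi)^2\rangle_t$ is bounded, by Proposition 9.

For $\zeta\in C_c^\infty(0,\infty)$, multiplication by $\zeta(m)$ preserves $D(a_+(\Psi_\infty))$. But $\varphi_+$ is not in that domain. By a partition of unity, there is therefore $y_0$ such that $\zeta(m)\varphi_+\notin D(a_+(\Psi_\infty))$ whenever $\zeta(y_0)\ne0$.

If $\chi(y_0)>0$, choose such a real $\zeta$ with $\zeta^2\le\chi$. Then (11) gives
$$\mathcal B_t(\chi)\ge\tfrac12\|a_+(\Psi)\zeta(m_t)\tilde\psi_t\|^2-C .$$
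The right side tends to $+\infty$, by Lemma 8 applied to bounded truncations of $a_+$. ∎

**Completion of the proof.** By time reversal it suffices to show that
$$\tau_r^+:=\int_0^\infty\Big(\big\langle f(m(x)/r)\big\rangle_t-\big\langle\varphi_+,f(tm/r)\varphi_+\big\rangle\Big)dt\ \longrightarrow\ \mathsf t(\varphi_+).$$
The part $t\le1$ tends to zero. For a large fixed $\Lambda$, so does the part $t\ge\Lambda r$, by (3) and the support of $\varphi_+$. Substituting $t=rs$, we obtain
$$\tau_r^+=\int_{1/r}^\Lambda\Delta_s(rs)\,\frac{ds}s+o(1), \tag{12}$$
where $G_s(y)=-f(sy)$ and
$$\Delta_s(t)=t\Big(\big\langle\varphi_+,G_s(m)\varphi_+\big\rangle-\big\langle G_s(m(x/t))\big\rangle_t\Big).$$
Put $\chi_s=G_s'/g'\ge0$. It is supported where $y\asymp1/s$, and $\|\chi_s\|_*\lesssim s^2$ for $s\le\Lambda$.

We claim that
$$\Delta_s(t)=t\int_t^\infty\mathcal B_{t'}(\chi_s)\frac{dt'}{t'^2}+\mathcal E_s(t), \tag{13}$$
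where $|\mathcal E_s(t)|\lesssim s^2$, and $\mathcal E_s(t)\to0$ as $t\to\infty$ for fixed $s$.

In Case I, $\frac d{dt}\langle G_s(m_t)\rangle_t=t^{-2}\mathcal B_t(\chi_s)$. So (13) holds with $\mathcal E_s=0$.

In Case II,
$$\frac d{dt}\langle G_s(m_t)\rangle_t=t^{-2}\Big(\mathcal B_t(\chi_s)+\big\langle\chi_s(m_t)(\tfrac12z\cdot\nabla\Gamma_0-\Gamma_0)\big\rangle_t\Big).$$
Since $m_t^2/2=|x|^2/2t^2+\Gamma_0/t$, we also have
$$G_s(m_t)=G_s(|x|/t)+t^{-1}\chi_s(m_t)\Gamma_0+O(s^4t^{-2}).$$
All the resulting contributions to $\mathcal E_s$ are $O(s^2)$. By Lemma 8, the two terms containing $\Gamma_0$ cancel in the limit, and the term containing $z\cdot\nabla\Gamma_0$ tends to zero. This proves (13).

In the finite case, (12), (13), Lemma 11(a) and dominated convergence give
$$\lim_{r\to\infty}\tau_r^+=\mathcal B_\infty\Big(\int_0^\Lambda\chi_s\frac{ds}s\Big)=\mathcal B_\infty\Big(\frac{1-f(\Lambda y)}{y\,g'(y)}\Big)=\mathsf t(\varphi_+),$$
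by Lemma 10.

In the infinite case, the integrand in (12) is at least $-Cs$. It tends to $+\infty$ on the nonempty open set $\{s:f'(sy_0)<0\}$, which lies in $(0,\Lambda)$ for large $\Lambda$. Fatou's lemma gives $\tau_r^+\to+\infty=\mathsf t(\varphi_+)$. ∎

## 6. Three bodies: proof of Theorem 2(b)

For a pair $a$, let $Q^a$ be the continuous spectral projection of $H^a$. The hypothesis at zero energy means that $1+\operatorname{sgn}(V_a)|V_a|^{1/2}((p^a)^2/2)^{-1}|V_a|^{1/2}$ is invertible.

We use two standard two-body consequences. First, $1-Q^a$ has finite rank and a Schwartz kernel on $X^a$. Second,
$$\int_{\mathbb R}\|\langle x^a\rangle^{-1}e^{-itH^a}Q^au\|^2dt\lesssim\|u\|^2. \tag{14}$$
Estimate (14) follows from the uniform bound on $|x|^{-1}(-\Delta-\zeta)^{-1}|x|^{-1}$ in dimension at least three [KY], the symmetrised resolvent identity and Kato's smoothness theorem; see also [BK].

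We work in Case II, without assuming (1). Fix a small $\delta_0>0$ and let $\Omega=\{v:|v^b|\ge\delta_0\text{ for all }b\ne0\}$. Put
$$L(t)=\sum_{a\text{ pair}}\int_1^t\|\langle x^a\rangle^{-1}Q^a\psi_{s}\|^2ds,\qquad D(t)=\int_1^t\|1_\Omega(x/s)(p-x/s)\psi_{s}\|^2ds .$$
Clearly $L(t)\lesssim t$. We bound each of these quantities by the other.

**Step 1: $L$ in terms of $D$.** With $c_0$ as in (3), choose a smooth cutoff $j_a(v)$ that is a product of a function of $|v^a|$ and a function of $|v_a|$. Let it equal $1$ on $\{|v^a|\le\delta_0,\ |v_a|\ge c_0/2\}$ and be supported in $\{|v^a|\le2\delta_0,\ |v_a|\ge c_0/4\}$.

By the three-body geometry, for small $\delta_0$ we have
$$I_a\,j_a(x/t)=O(t^{-\mu}),\qquad\operatorname{supp}\nabla j_a\subset\Omega\cup\{|v|\le3c_0/4\}.$$
Moreover,
$$\big(i\partial_t-H^a-\tfrac12p_a^2\big)\,j_a(x/t)\psi_t=\Big(I_aj_a+\frac it\nabla j_a\cdot(p-x/t)+\frac{\Delta j_a}{2t^2}\Big)\psi_t .$$
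Integration by parts, (3) and boundedness of $\psi_t$ in $H^2$ give $\|1_{|x|\le3c_0t/4}\,p\psi_t\|\lesssim t^{-1/2}$. So the right side has norm at most
$$Ct^{-3/2}+Ct^{-1}\|1_\Omega(x/t)(p-x/t)\psi_t\|.$$
For any $t_0\ge1$, its integral over $[1,t]$ is at most $C(t_0)+Ct_0^{-1/2}D(t)^{1/2}$. Duhamel's formula, Minkowski's inequality and (14) give the same bound for the $L^2([1,t];L^2)$ norm of $\langle x^a\rangle^{-1}Q^aj_a\psi$.

The projection $Q^a$ is bounded on weighted spaces, so (3) gives $\|\langle x^a\rangle^{-1}Q^a(1-j_a)\psi_t\|\lesssim t^{-1}$. Therefore
$$L(t)\le C(t_0)+Ct_0^{-1}D(t). \tag{15}$$

**Step 2: a lower bound on $\Psi$.** The function $|x^b|^2/(t+|x^b|^2)^2$ is at most $\min(\langle x^b\rangle^{-2},t^{-2}|x^b|^2)$. For pairs $b$, use the first bound on $Q^b\psi_t$ and the second on $(1-Q^b)\psi_t$. For $b=\max$, use the first bound and (3). This gives
$$\int_1^t\langle E_s\rangle_s\,ds\lesssim1+L(t). \tag{16}$$
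For large $t$ we have $J=1$ where $x/t\in\Omega$. Also $q$ corresponds to $\sqrt t\,(p-x/t)$. Integrating $\frac d{dt}\langle\Psi\rangle_t=\langle P_t-E_t\rangle_t$ and using Lemma 6, we get, for some $c>0$,
$$\langle\Psi\rangle_t\ge cD(t)-C(1+L(t)). \tag{17}$$

**Step 3: an upper bound on $\Psi$.** Put $\widetilde V_a=2V_a+x^a\cdot\nabla V_a$. The virial identity reads
$$\frac{d^2}{dt^2}\big\langle\tfrac12|x|^2\big\rangle_t=\Big\langle2H-\sum_a\widetilde V_a\Big\rangle_t .$$
For a pair $a$, let $A^a=\operatorname{Re}(x^a\cdot p^a)$ and $B^a=A^a-Q^aA^aQ^a$. Since $\widetilde V_a=2H^a-i[H^a,A^a]$,
$$\widetilde V_a=Q^a\widetilde V_aQ^a+2H^a(1-Q^a)-i[H,B^a]+i[I_a,B^a].$$
Both $B^a$ and $H^a(1-Q^a)$ have finite rank and Schwartz kernels on $X^a$. We also have $|I_a|\lesssim\langle x\rangle^{-\mu}\langle x^a\rangle^\mu$. So their commutators with $I_a$, and also $\widetilde V_{\max}$, have expectations
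$$O\big(\|\langle x\rangle^{-\mu/2}\psi_t\|^2\big)=O(t^{-2-\delta'})$$
for some $\delta'>0$, by (3). In particular $\langle H^a(1-Q^a)\rangle_t$ converges at the rate $t^{-1-\delta'}$.

The expectation of $i[H,B^a]$ is the derivative of a bounded function. The term $Q^a\widetilde V_aQ^a$ is controlled by $L$. Integrating the virial identity twice, we find a constant $e_\infty$ such that
$$\big\langle|x|^2/2t^2\big\rangle_t=e_\infty+O\big((1+L(t))/t\big).$$
The same formula holds for $\langle\Gamma/t\rangle_t$, whose derivative is $t^{-2}(\langle\Psi\rangle_t+O(1))$. Hence
$$t\int_t^{2t}\langle\Psi\rangle_s\frac{ds}{s^2}\le C(1+L(2t)). \tag{18}$$

**Step 4: conclusion.** By (17) and (18), $D(t)\lesssim1+L(2t)$. For $t_0$ large, (15) becomes
$$L(t)\le C+\tfrac14L(2t).$$
Iterating and using $L(t)\lesssim t$, we see that $L$ is bounded. Then (16) gives (1) for positive times. So Proposition 9 applies, and (18) excludes the infinite case. Negative times follow by time reversal. ∎

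## 7. Infinite delay: proof of Proposition 3(b)

Take three particles in $\mathbb R^3$ with a single nonzero pair potential
$$V_a(y)=\sum_{L=100^j,\ j\ge1}L^{-\mu}\chi(|y|/L).$$
Here $0\le\chi\in C_c^\infty((1/2,4))$ equals $1$ on $[1,3]$. This potential is nonnegative and short-range, so $H^a$ has no eigenvalues and $\mathcal T=\{0\}$.

Fix a normalised $u_0$ with Fourier transform in $C_c^\infty(X_a\setminus\{0\})$. Fix $\eta_1\in C_c^\infty(\mathbb R)$ equal to $1$ near $0$. Then $\psi=\eta_1(H^a)u\otimes u_0$ lies in $\mathcal D$ for every $u\in D(\langle x^a\rangle^2)$.

Suppose that all these states have finite delay. We work in Case I. By Proposition 9 and the uniform boundedness principle,
$$\sup_{t\ge1}|\langle\Psi\rangle_t|\lesssim\|\langle x^a\rangle^2u\|^2 .$$
Since $\frac d{dt}\langle M(x/t)\rangle_t=t^{-2}\langle\Psi\rangle_t$, Fatou's lemma gives
$$\langle\varphi_+,M\varphi_+\rangle-\langle M(x/t)\rangle_t\lesssim t^{-1}\|\langle x^a\rangle^2u\|^2. \tag{19}$$

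The potential vanishes for $L/25<|y|<L/2$. So the Dirichlet ground state of $H^a$ in $\{|y|<3L\}$ has energy $\lambda_L\asymp L^{-2}$. The barrier on $L\le|y|\le3L$ has height $L^{-\mu}\gg\lambda_L$. By Agmon's estimate, the ground state is $O(e^{-cL^{1-\mu/2}})$ in $H^1(\{|y|>2L\})$. Cutting it off gives a normalised $u_L$, supported in $|y|<3L$, with
$$\|(H^a-\lambda_L)u_L\|=O(L^{-\infty}).$$

Take $u=u_L$ and $t=L^{13}$. The right side of (19) is $O(L^{-9})$. Put $M_*=\|\psi\|^2\langle u_0,M(p_a)u_0\rangle$.

Since $\nabla M(v_a)\in X_a$ and $0\le J\lesssim1$, we have
$$0\le M(v)-M(v_a)\lesssim|v^a|^2 .$$
By (5) and (8), this difference is at least $c|v^a|^8$ when $v^a$ is small and $v_a\in\operatorname{supp}\hat u_0$.

In $\varphi_+$, the quantity $|v^a|^2/2$ is distributed as $H^a$ is in $\psi$. It is therefore concentrated near $\lambda_L$, and
$$\langle\varphi_+,M\varphi_+\rangle\ge M_*+cL^{-8}.$$
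On the other hand, at time $L^{13}$ the pair state is still within $O(L^{-\infty})$ of $e^{-it\lambda_L}u_L$. Together with (2), this gives $\langle|x^a|^2\rangle_t\lesssim L^2$. The motion in $x_a$ is free, so
$$\langle M(x/t)\rangle_t\le M_*+O(L^{-13}).$$
Thus (19) gives $L^{-8}\lesssim L^{-9}$, a contradiction. ∎
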